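\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bs}{\dot B^{s}_{p,1}}

\title[Existence and analyticity for electroconvection]
{A Short Proof of Existence and Analyticity for Electroconvection in Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abdo and Ignatova on global existence,
uniqueness and analyticity for electroconvection in porous media with small data
in critical Besov spaces. It uses one product estimate, one linear estimate and
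one contraction.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In electroconvection, a fluid is set in motion by the electric field acting on
the charges that it carries \cite{CEIV}. A charge density $\rho$ on the plane
produces the in-plane field $-R\rho$, where $R=\na\Lambda^{-1}$ and
$\Lambda=(-\Delta)^{1/2}$. The charges are advected by the velocity $u$ and
conducted by this field, so that
\begin{equation}\label{pde}
\pa_t\rho+u\cdot\na\rho+\Lambda\rho=0,\qquad \rho(\cdot,0)=\rho_0 .
\end{equation}
In a porous medium, Darcy's law equates $u$ with the electric force $-\rho R\rho$
up to a pressure gradient. For an incompressible fluid this gives
\begin{equation}\label{darcy}
u=-\PP(\rho R\rho),
\end{equation}
where $\PP=I+R\otimes R$ is the Leray projector.

The system \eqref{pde}--\eqref{darcy} has the scaling of the critical SQG
equation, but its velocity is quadratic in the unknown. It was studied on $\R^2$
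by Abdo and Ignatova \cite{AI}. Their main existence, uniqueness and analyticity
result \cite[Theorems 3 and 4]{AI} is the following. For $1\le p<\infty$, small
data in $\dot B^{2/p}_{p,1}$ give rise to a unique global solution in
\[
E_p=\tilde L^\infty_t\dot B^{2/p}_{p,1}\cap\tilde L^1_t\dot B^{2/p+1}_{p,1}.
\]
If moreover $p>1$ and $0<\alpha\le\frac14$, then
$e^{\alpha t\Lambda_1}\rho\in E_p$, where $\Lambda_1$ has symbol
$|\xi_1|+|\xi_2|$. Recently, Abdo, Constantin, Ignatova, Lin and Nguyen
\cite{ACILN} proved global smoothness on the torus for arbitrary mean zero $C^1$
data. Their theorem concerns a different class of data and does not assert
analyticity.

The only proof of the Besov space result that we know is the one in \cite{AI}.
It estimates the cubic term by two nested paraproduct decompositions. It then
repeats these estimates with the weight $e^{\alpha t\Lambda_1}$, following Bae,
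Biswas and Tadmor \cite{BBT,BBT2} and Lemari\'e-Rieusset \cite{LR}. The weight
does not respect products, so the second pass needs a bound for the bilinear
operator $e^{a\Lambda_1}(e^{-a\Lambda_1}f\;e^{-a\Lambda_1}g)$, which is drawn
from the $L^p$ theory of singular integrals.

In this paper we prove the whole result in one pass. We measure the solution on
the complex translates $x+ity$, $|y|\le r<1$, of the physical plane. Translation
respects products, and it changes the symbol $|\xi|$ of the dissipation only to
$|\xi|+y\cdot\xi\ge(1-r)|\xi|$. The resulting space is a Banach algebra on which
$R$ and the Duhamel operator are bounded, so the cubic term needs no estimate of
its own. The weight $e^{\alpha t\Lambda_1}$ is recovered at the end from the
identity
\begin{equation}\label{identity}
e^{|\lambda|}=e^{\lambda}+e^{-\lambda}-e^{-|\lambda|},\qquad\lambda\in\R,
\end{equation}
whose right hand side corresponds to two complex translations and a Poisson
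average. We use no paraproduct calculus, no bilinear multiplier bound, no
singular integral theory and no result of \cite{AI}. The argument also gives
analyticity for $p=1$ and for every $\alpha<1/\sqrt2$, and it proves uniqueness
in all of $E_p$, with no restriction on the size of the competing solution.

Several ingredients are known in other settings. Solving in a space-time algebra
of analytic functions on which the Duhamel operator is bounded is the method of
Duchon and Robert \cite{DR}, who worked with Wiener algebras; see also \cite{A}.
Estimates in $L^p$ along complex translates that move linearly in time were used
by Gruji\'c and Kukavica \cite{GK}. Hyperbolic cosine weights replace exponential
ones in the $L^2$ analysis of \cite{DMT}. Without translations, the product law
and the dyadic semigroup bound below are standard \cite{BCD}. A different way
around singular integrals, through time-weighted derivatives, was found by
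Iwabuchi \cite{I} for the critical Burgers and SQG equations. Our contribution is
the choice of a norm in which these ideas combine, and the passage from that norm
to the Gevrey norm of \cite{AI} by \eqref{identity}.

Section~\ref{prelim} introduces the algebra. Section~\ref{exist} contains the
proof of existence and uniqueness, and Section~\ref{analytic} deduces the Gevrey
bound.

\section{Preliminaries}\label{prelim}

We fix $1\le p<\infty$ and $0\le r<1$, and we set $s=2/p>0$ and $D=-i\na$.
Constants may depend on $p$ and $r$. Time norms are taken over $(0,\infty)$
unless an interval is shown. The spectrum of a function is the support of its
Fourier transform in $x$.

Let $\Psi$ be a real, smooth, radial function supported in
$A=\{\frac12\le|\xi|\le\frac54\}$, with $\sum_{j\in\Z}\Psi(2^{-j}\xi)=1$ for
$\xi\ne0$. We write $f_j=\Delta_jf=\Psi(2^{-j}D)f$. The spaces $\Bs$ and $E_p$
consist of the real distributions $f=\sum_jf_j$ for which the respective norms
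\[
\|f\|_{\Bs}=\sum_j2^{js}\|f_j\|_{L^p},\qquad
\|f\|_{E_p}=\sum_j2^{js}\left(\|f_j\|_{L^\infty_tL^p}
+2^j\|f_j\|_{L^1_tL^p}\right)
\]
are finite. A Fourier multiplier $M$ is applied block by block,
$Mf=\sum_jMf_j$. Since multipliers commute, the $j$th block of $Mf$ is $Mf_j$.

If $m\in C_c^\infty(\R^2)$, then $m(2^{-j}D)$ is convolution with
$2^{2j}\kappa(2^jx)$, where $\kappa$ is a Schwartz function. The Cauchy--Schwarz
inequality and Plancherel's theorem give
$\|\kappa\|_{L^1}\le C\|(1+|x|^2)\kappa\|_{L^2}\le C\|m\|_{H^2}$. Hence, by
Young's inequality,
\begin{equation}\label{mult}
\|m(2^{-j}D)h\|_{L^p}\le C\|m\|_{H^2}\|h\|_{L^p},\qquad
\|m(2^{-j}D)h\|_{L^\infty}\le C_m2^{js}\|h\|_{L^p}.
\end{equation}

\begin{prop}\label{blocks}
Let $h\in L^p$ have spectrum in $2^jA$. Then
\begin{equation}\label{bern}
2^{-js}\|h\|_{L^\infty}+\|Rh\|_{L^p}+2^{-j}\|\na h\|_{L^p}
+2^{-j}\|\Lambda h\|_{L^p}\le C\|h\|_{L^p},
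\end{equation}
and, for $t\ge0$ and $y\in\R^2$ with $|y|\le r$,
\begin{equation}\label{semi}
\|e^{-t(\Lambda+y\cdot D)}h\|_{L^p}\le Ce^{-c2^jt}\|h\|_{L^p},
\qquad c=\tfrac{1-r}{8}.
\end{equation}
\end{prop}

\noindent\textbf{Proof:}
Take $\chi\in C_c^\infty(\{\frac14<|\xi|<2\})$ equal to $1$ near $A$. For
\eqref{bern}, use \eqref{mult} with $m=\chi$, $i\xi\chi/|\xi|$, $i\xi\chi$ and
$|\xi|\chi$. For \eqref{semi}, use $m=\chi e^{-\tau(|\xi|+y\cdot\xi)}$ with
$\tau=2^jt$, and note that
$\|m\|_{H^2}\le C(1+\tau)^2e^{-(1-r)\tau/4}\le Ce^{-c\tau}$.
\qed\medskip

By the Paley--Wiener--Schwartz theorem, a bounded function with compact spectrum
extends to an entire function on $\mathbb C^2$. When $h(\cdot,t)$ is such a
function, we set
\[
h^y(x,t)=h(x+ity,t)=e^{-ty\cdot D}h(x,t),\qquad y\in\R^2 .
\]
The map $h\mapsto h^y$ preserves the spectrum and commutes with multipliers.
The product of two entire extensions is the extension of the product, so
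\begin{equation}\label{hom}
(gh)^y=g^yh^y .
\end{equation}
We define
\[
[h]_j=\sup_{|y|\le r}2^{js}\left(\|h^y\|_{L^\infty_tL^p}
+2^j\|h^y\|_{L^1_tL^p}\right),\qquad \|f\|_r=\sum_j[f_j]_j,
\]
and $X_r=\{f\in E_p:\|f\|_r<\infty\}$. Thus $X_0=E_p$ and
$\|f\|_{E_p}=\|f\|_0\le\|f\|_r$. By \eqref{bern}, the operators $R$ and $\PP$
are bounded on $X_r$, and
\begin{equation}\label{sup}
\sup_{|y|\le r}\|f_j^y\|_{L^\infty_{t,x}}\le C[f_j]_j .
\end{equation}
In particular, for $f\in E_p$ the series $\sum_jf_j$ converges in
$L^\infty_{t,x}$. By \eqref{bern} again, the series for $\na f$ and $\Lambda f$
converge in $L^1_tL^\infty$.

The space $X_r$ is complete. Indeed, by \eqref{sup} the blocks of a Cauchy
sequence $f^{(n)}$ converge in $\ell^1(\Z;L^\infty_{t,x})$, so $f^{(n)}$ tends
in $L^\infty_{t,x}$ to some $f=\sum_jf_j$. As $e^{-ty\cdot D}\Delta_j$ has an
integrable kernel, $(f^{(n)}_j)^y\to f_j^y$ uniformly in $x$ for almost every
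$t$. Fatou's lemma then gives
$\|f^{(n)}-f\|_r\le\liminf_m\|f^{(n)}-f^{(m)}\|_r$, which tends to zero.

\begin{prop}\label{algebra}
If $f,g\in X_r$, then $fg\in X_r$ and $\|fg\|_r\le C\|f\|_r\|g\|_r$.
\end{prop}

\noindent\textbf{Proof:}
Since $fg=\sum_{j,k}f_jg_k$ and $X_r$ is complete, it suffices to show that
$h=f_jg_k$ obeys $\|h\|_r\le C[f_j]_j[g_k]_k$. By symmetry we may assume
$k\le j$. From \eqref{hom} and \eqref{sup},
\[
[h]_j\le[f_j]_j\sup_{|y|\le r}\|g_k^y\|_{L^\infty_{t,x}}\le C[f_j]_j[g_k]_k .
\]
We have $h=\sum_l\Delta_lh$, because the low frequency remainder
$h-\sum_{l\ge L}\Delta_lh$ is $O(2^{Ls})$ in $L^\infty$ as $L\to-\infty$, by
\eqref{mult}. The spectrum of $h$ lies in $\{|\xi|\le\frac52\,2^j\}$, so
$\Delta_lh=0$ for $l>j+2$. The operators $\Delta_l$ are uniformly bounded on
$L^p$, and therefore
\[
\|h\|_r=\sum_{l\le j+2}[\Delta_lh]_l
\le C\sum_{l\le j+2}2^{(l-j)s}[h]_j\le C[h]_j .
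\]
The last series converges because $s>0$.
\qed

\section{Existence of Global Solutions in Besov Spaces}\label{exist}

Since $\na\cdot u=0$, the system \eqref{pde}--\eqref{darcy} can be written as
\[
\pa_t\rho+\Lambda\rho=\na\cdot N(\rho),\qquad N(\rho)=\rho\,\PP(\rho R\rho).
\]
The map $N$ is the diagonal of the trilinear map
$(f,g,h)\mapsto f\,\PP(gRh)$, which is bounded on $X_r$ by
Proposition~\ref{algebra}. Changing one factor at a time, we obtain
\begin{equation}\label{cubic}
\|N(f)-N(g)\|_r\le C\left(\|f\|_r+\|g\|_r\right)^2\|f-g\|_r .
\end{equation}

We consider first the linear problem
\begin{equation}\label{lin}
\pa_t\theta+\Lambda\theta=\na\cdot F,\qquad\theta(\cdot,0)=\theta_0 .
\end{equation}
For $\theta,F\in E_p$, the terms $\Lambda\theta$ and $\na\cdot F$ lie in
$L^1_tL^\infty$, and \eqref{lin} means that
$\theta(t)=\theta_0+\int_0^t(\na\cdot F-\Lambda\theta)\,d\tau$. Solutions of
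\eqref{pde}--\eqref{darcy} are understood in the same way, with $F=N(\rho)$. By
\eqref{duh} below, this agrees with the Duhamel formulation used in \cite{AI}.
We write $\one_T$ for the indicator function of the time interval $(0,T)$.

\begin{lem}\label{linear}
Let $\theta_0\in\Bs$, and let $F$ be a vector field with components in $X_r$.
Then \eqref{lin} has exactly one solution $\theta\in E_p$. For $0<T\le\infty$,
\begin{equation}\label{linest}
\|\one_T\theta\|_r\le C\Big(\|\theta_0\|_{\Bs}
+\sum_j2^{j(s+1)}\sup_{|y|\le r}\|F_j^y\|_{L^1(0,T;L^p)}\Big).
\end{equation}
The sum on the right is at most $\|F\|_r$, so $\theta\in X_r$.
\end{lem}

\noindent\textbf{Proof:}
In $E_p$, the problem \eqref{lin} is equivalent to the family of problems
obtained by applying $\Delta_j$. Each of these is a linear ordinary differential
equation in the space of $L^p$ functions with spectrum in $2^jA$, on which
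$\Lambda$ is bounded. Its only solution is
\begin{equation}\label{duh}
\theta_j(t)=e^{-t\Lambda}\Delta_j\theta_0
+\int_0^te^{-(t-\tau)\Lambda}\na\cdot F_j(\tau)\,d\tau .
\end{equation}
We apply $e^{-ty\cdot D}=e^{-(t-\tau)y\cdot D}e^{-\tau y\cdot D}$ and use
Proposition~\ref{blocks}. For $|y|\le r$ this gives
\[
\|\theta_j^y(t)\|_{L^p}\le Ce^{-c2^jt}\|\Delta_j\theta_0\|_{L^p}
+C2^j\int_0^te^{-c2^j(t-\tau)}\|F_j^y(\tau)\|_{L^p}\,d\tau .
\]
On $(0,\infty)$, the function $e^{-c2^jt}$ has supremum $1$ and integral
$2^{-j}/c$. Hence
\[
\|\theta_j^y\|_{L^\infty(0,T;L^p)}+2^j\|\theta_j^y\|_{L^1(0,T;L^p)}
\le C\|\Delta_j\theta_0\|_{L^p}+C2^j\|F_j^y\|_{L^1(0,T;L^p)} .
\]
We take the supremum in $y$, multiply by $2^{js}$ and sum in $j$. It follows
that the functions \eqref{duh} are the blocks of an element
$\theta=\sum_j\theta_j$ of $X_r$, and that \eqref{linest} holds.
\qed

\begin{thm}\label{main}
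Let $1\le p<\infty$ and $0\le r<1$. There is $\epsilon=\epsilon(p,r)>0$ such
that, whenever $\rho_0\in\dot B^{2/p}_{p,1}(\R^2)$ and
$\|\rho_0\|_{\dot B^{2/p}_{p,1}}\le\epsilon$, the system
\eqref{pde}--\eqref{darcy} has exactly one global solution $\rho\in E_p$. This
solution belongs to $X_r$ and satisfies
$\|\rho\|_r\le C\|\rho_0\|_{\dot B^{2/p}_{p,1}}$.
\end{thm}

\noindent\textbf{Proof:}
Let $K$ be a constant for which \eqref{cubic} and \eqref{linest} hold both in
$X_r$ and in $X_0$. We put $\epsilon=1/(8K^2)$ and $\delta=2K\|\rho_0\|_{\Bs}$,
so that $2K\delta\le\frac12$.

\textit{Step 1. Existence.}
For $f\in X_r$, let $Sf$ be the solution of \eqref{lin} with $\theta_0=\rho_0$
and $F=N(f)$. Then $\|S0\|_r\le\delta/2$. If $f$ and $g$ lie in the closed ball
of radius $\delta$ about the origin of $X_r$, then
\[
\|Sf-Sg\|_r\le K\|N(f)-N(g)\|_r\le(2K\delta)^2\|f-g\|_r\le\tfrac14\|f-g\|_r .
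\]
So $S$ maps this ball into itself and is a contraction. Its fixed point $\rho$
is a global solution, and $\|\rho\|_r\le\delta$.

\textit{Step 2. Uniqueness.}
Let $\sigma\in E_p$ be any solution with the same data. Set
$F=N(\sigma)-N(\rho)\in E_p$ and
\[
\psi(T)=\sum_j2^{j(s+1)}\|F_j\|_{L^1(0,T;L^p)}
=\int_0^T\sum_j2^{j(s+1)}\|F_j(t)\|_{L^p}\,dt .
\]
The integrand is in $L^1(0,\infty)$, so $\psi$ is continuous and $\psi(0)=0$.
Lemma~\ref{linear} with $r=0$ gives $\|\one_T(\sigma-\rho)\|_0\le K\psi(T)$, and
hence $\|\one_T\sigma\|_0+\|\one_T\rho\|_0\le2\delta+K\psi(T)$. Because
$\one_TF=N(\one_T\sigma)-N(\one_T\rho)$, the bound \eqref{cubic} yields
\[
\psi(T)\le\|\one_TF\|_0\le K^2\big(2\delta+K\psi(T)\big)^2\psi(T)
\le\big(\tfrac12+K^2\psi(T)\big)^2\psi(T).
\]
Thus $\psi$ takes no value in the interval $(0,1/(2K^2))$. By continuity
$\psi\equiv0$, and so $\sigma=\rho$.
\qed

\section{Analyticity of Solutions in Besov Spaces}\label{analytic}

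The Gevrey bound holds for every element of $X_r$, so we do not need to return
to the equation.

\begin{thm}\label{gevrey}
Let $1\le p<\infty$, $0<r<1$ and $0<\alpha\le r/\sqrt2$. Then the solution
$\rho$ of Theorem~\ref{main} satisfies $e^{\alpha t\Lambda_1}\rho\in E_p$, and
\[
\|e^{\alpha t\Lambda_1}\rho\|_{E_p}\le9\|\rho\|_r
\le C\|\rho_0\|_{\dot B^{2/p}_{p,1}} .
\]
\end{thm}

\noindent\textbf{Proof:}
We use \eqref{identity} with $\lambda=\alpha t\xi_1$ and with
$\lambda=\alpha t\xi_2$, and we multiply out. This gives
\[
e^{\alpha t\Lambda_1}\rho_j(t)=\sum_{y\in\{-\alpha,0,\alpha\}^2}
\Big(\prod_{k:\,y_k=0}\big(-e^{-\alpha t|D_k|}\big)\Big)\rho_j^y(t).
\]
For $a>0$, the operator $e^{-a|D_k|}$ is convolution in $x_k$ with the
probability density $\frac1\pi\frac{a}{a^2+x_k^2}$, so its norm on $L^p$ is at
most $1$. Consequently
\[
\|e^{\alpha t\Lambda_1}\rho_j(t)\|_{L^p}
\le\sum_{y\in\{-\alpha,0,\alpha\}^2}\|\rho_j^y(t)\|_{L^p}.
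\]
Each of these nine vectors obeys $|y|\le\sqrt2\,\alpha\le r$. Taking the two
time norms, with their weights $2^{js}$ and $2^{j(s+1)}$, and summing in $j$
completes the proof.
\qed

\begin{rem}
With $r=\frac12$, Theorems~\ref{main} and~\ref{gevrey} contain Theorems~3 and~4
of \cite{AI}, with a single smallness threshold for all $\alpha\in(0,\frac14]$.
Any $\alpha<1/\sqrt2$ is reached by taking $r=\sqrt2\,\alpha$.
\end{rem}

\begin{rem}
Analyticity can also be read off directly from Theorem~\ref{main}. By
\eqref{sup} and the time continuity of \eqref{duh}, for each $t>0$ the series of
entire functions $\sum_j\rho_j(z,t)$ converges uniformly on
$\{z\in\mathbb C^2:|\operatorname{Im}z|<rt\}$. So $\rho(\cdot,t)$ extends
holomorphically to this tube, where it is bounded by
$C\|\rho_0\|_{\dot B^{2/p}_{p,1}}$.
\end{rem}

\end{document}
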